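\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\kb}{\bar k}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
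\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{The representability dimension of Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the categorical representability dimension of a Severi--Brauer variety of period and index $n$ in characteristic zero. It is $q-1$, where $q$ is the largest prime power dividing $n$, except that it might be $q$ when the two largest primary factors of $n$ are consecutive integers. The upper bound comes from twisted vector bundles on blowups, which we make exceptional by elementary transformations along jumping curves.

\paragraph{Key Words.} Derived categories, Brauer groups, exceptional bundles, and categorical representability.

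\paragraph{Mathematics Subject Classification 2020.} 14F08, 14F22, 14J60, 16K50.
\end{abstract}

\section{Introduction}

A semiorthogonal component of the derived category of a variety can often be found again in a variety of smaller dimension. The categorical approach to rationality problems rests on knowing how far the dimension can drop~\cite{ab,bb,kuznetsov}. Following Bernardara and Bolognesi, one writes $\rdim X$ for the least $d$ such that $\Db(X)$ has a semiorthogonal decomposition all of whose components embed admissibly in smooth projective varieties of dimension at most $d$. Over a field which is not algebraically closed, the first case to understand is that of a twisted projective space.

\begin{question}[Novakovi\'c \cite{nov-flags,nov-curves}]\label{q:main}
Let $X$ be the Severi--Brauer variety of a central simple algebra $A$. What is $\rdim X$?
\end{question}

Let $n$ be the index of $A$. Novakovi\'c showed that $\rdim X\leq n-1$, with equality for $n\leq 3$, and he conjectured that equality holds whenever the period of $A$ is also $n$~\cite{nov-curves}.

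Write $n=q_1\cdots q_r$, where the $q_i$ are powers of distinct primes. We call these the primary factors of $n$. Let $A_1,\ldots,A_r$ be the corresponding primary division algebras. The product of the varieties $\SB(A_i)$ splits $A$, and this lowers the bound to $\sum(q_i-1)$. That sum is the value which Colliot-Th\'el\`ene, Karpenko, and Merkurjev proposed for the canonical dimension of $X$~\cite{ckm}, so it is a natural second guess. We show that the sum should be replaced by a maximum.

\begin{theorem}[Period equal to index, Theorem~\ref{thm:formula}]\label{thm:A}
Let $X$ be a Severi--Brauer variety of period and index $n>1$ over a field of characteristic zero, and let $q$ be the largest primary factor of $n$. If $q-1$ is not a primary factor of $n$, then
\[\rdim X=q-1.\]
If $q-1$ is a primary factor of $n$, then $\rdim X$ is $q-1$ or $q$.
\end{theorem}

The same holds for generalized Severi--Brauer varieties. The hypothesis on the period is automatic over number fields, over $p$-adic fields, and over function fields of complex surfaces~\cite{dejong}. The second case requires $q$ and $q-1$ both to be prime powers, so it never occurs for odd $n$. We do not decide between the two values in that case, which begins with $n=6$.

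The main content of Theorem~\ref{thm:A} is the upper bound, which needs no hypothesis on the period.

\begin{theorem}[Exceptional bundles, Corollary~\ref{cor:upper}]\label{thm:B}
Let $A$ be a central division algebra over a field of characteristic zero whose index has primary factors $q_1>q_2>\cdots>q_r$, with $r\geq2$. There is a smooth projective variety $Y$ of dimension $\max(q_1-1,q_2+1)$ with a vector bundle $T$ such that
\[\End(T)\cong A\qquad\text{and}\qquad\Ext^i(T,T)=0\text{ for }i>0.\]
One can take $Y$ to be birational to $\SB(A_1)$ if $q_2<q_1-1$, and to $\SB(A_1)\times\PP^1$ otherwise.
\end{theorem}

In particular, the birational class of $Y$ sees only one primary component of $A$, while $\Db(Y)$ contains $\Db(A)$. For example, every algebra of index $30$ occurs on a blowup of a Severi--Brauer fourfold.

The lower bound is a statement about one prime at a time. It also gives the optimal estimate for primary algebras whose period is smaller than their index.

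\begin{theorem}[Primary algebras, Theorem~\ref{thm:primary}]\label{thm:C}
Let $X$ be a Severi--Brauer variety in characteristic zero whose period $e>1$ and index $n$ are powers of a prime. Then
\[e-1\leq\rdim X\leq n-n/e.\]
For every such pair with $e\mid n$, the upper bound is attained over a suitable field.
\end{theorem}

The variety in Theorem~\ref{thm:B} is built in two steps. First we blow up copies of the small varieties $\SB(A_i)$, $i\geq2$, inside the large one. A configuration of linear subspaces then defines a simple twisted bundle with no self-extensions of degree two or more. Next we blow up rational curves on which the splitting type of this bundle jumps. An elementary transformation along one such curve removes exactly one first-order deformation. The curves descend to the ground field in sets of $n$, and the Chinese remainder theorem lets us arrange that the number of deformations is a multiple of $n$.

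Section~\ref{sec:twisted} collects what we need about twisted bundles. Theorem~\ref{thm:B} is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. They are combined in Section~\ref{sec:ex}, which ends with examples.

There is an earlier motivic indication that a maximum is to be expected. By a theorem of Tabuada and Van den Bergh~\cite[Theorem~2.19]{tvdb}, the noncommutative motive of $A$ is a summand of the direct sum of the motives of the $A_i$. This does not by itself give a fully faithful functor. The closest precedent for our first step is the construction of Brill--Noether exceptional objects by Alexeev and Kuznetsov~\cite[Proposition~3.12]{ak}. There too a space of sections is glued to a line bundle, but the center is a curve and rigidity comes from the Petri map. Our second step uses elementary transformations~\cite{maruyama} and a variant of the classical divisor of jumping lines~\cite{barth}. For the lower bound we use the comparison of the $\gamma$-filtration with the topological filtration, and the passage to generic algebras, in the manner of Karpenko~\cite{karpenko}.

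\paragraph{Notation.}
We fix an algebraic closure $\kb$ of the ground field $k$ and write $\bar Y=Y_{\kb}$. The space of lines in a vector space $W$ is $\PP(W)$, and $\Res_{K/k}$ is Weil restriction. The $\ell$-primary part of $\alpha\in\Br(k)$ is $\alpha_\ell$.

\paragraph{Conventions.}
The field $k$ has characteristic zero. Functors are $k$-linear and exact, and the components of a semiorthogonal decomposition are admissible. We often use the following observation. If $K/k$ is finite and $R$ is a $K$-rational variety, then $\Res_{K/k}R$ is $k$-rational, so its $k$-points are Zariski dense. Hence there are $K$-points of $R$ whose $[K:k]$ conjugates jointly satisfy any given dense open condition.

\section{Twisted bundles}\label{sec:twisted}

In this section we reduce upper bounds for $\rdim$ to the existence of exceptional twisted bundles, and we describe the operation used to construct them.

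\subsection{Background on twisted sheaves}

Represent $\alpha\in\Br(k)$ by a Galois $2$-cocycle $c$ with values in $\kb^\times$. An {\bf $\alpha$-twisted sheaf} on a $k$-scheme $Y$ is a coherent sheaf on $\bar Y$ with a continuous Galois descent datum whose cocycle condition holds up to the scalars $c$. Changing $c$ by a coboundary gives an equivalent category and does not affect the underlying sheaves. Ranks, $\Ext$ groups, and Euler characteristics of twisted sheaves are computed on $\bar Y$. The following facts are standard; see~\cite{gs} for the underlying theory of central simple algebras.

\begin{enumerate}
\item[(a)] Tensor products add Brauer classes and duals negate them. Sheaves twisted by $0$ are sheaves on $Y$. A subsheaf preserved by the descent datum is again twisted.
\item[(b)] The dimensions of $\alpha$-twisted vector spaces are the multiples of $\ind\alpha$. If $V$ has dimension $\ind\alpha$, then $\End(V^\vee)$ descends to a central division algebra $A$. We normalize signs so that $A$ has class $\alpha$. The functor $F\mapsto F\otimes V^\vee$ is an equivalence from $\alpha$-twisted sheaves to coherent left $\Oc_Y\otimes A$-modules.
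\item[(c)] There is a Severi--Brauer variety $X_\alpha$ of dimension $\ind\alpha-1$ on which $\Oc(1)$ is $\alpha$-twisted. It becomes a projective space over every field which splits $\alpha$, and there is such a field of degree $\ind\alpha$.
\end{enumerate}

\begin{definition}
A twisted vector bundle $F$ on a smooth projective variety is {\bf exceptional} if $\End(F)=\kb$ and $\Ext^i(F,F)=0$ for $i>0$.
\end{definition}

\begin{lemma}\label{lem:embed}
Let $A$ be the division algebra of class $\alpha$. If $Y$ carries an exceptional $\alpha$-twisted bundle $F$, then it carries a vector bundle $T$ with $\End(T)\cong A$ and $\Ext^{>0}(T,T)=0$. Consequently $\Db(A)$ and $\Db(A^{\mathrm{op}})$ are admissible subcategories of $\Db(Y)$.
\end{lemma}

\begin{proof}
Take $T=F\otimes V^\vee$ with $V$ as in (b). The map $A\to\Ext^*(T,T)$ is bijective over $\kb$ and hence over $k$. Since $A$ is a division algebra, $-\otimes_AT$ is fully faithful and has both adjoints. For the opposite algebra use $T^\vee$.
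\end{proof}

Let $X$ be a generalized Severi--Brauer variety of positive dimension associated with a central simple algebra $A$. By Bernardara~\cite{bernardara} and Baek~\cite{baek},
\begin{equation}\label{eq:sod}
\Db(X)=\langle\Db(A^{\otimes j_1}),\ldots,\Db(A^{\otimes j_s})\rangle
\end{equation}
for integers $j_i$, at least one of which is $\pm1$. So $\rdim X\leq d$ as soon as every multiple of $[A]$ is the class of an exceptional twisted bundle on some variety of dimension at most $d$.

\subsection{Elementary transformations}

Let $Y$ be smooth and projective, and let $Z\subset Y$ be a smooth closed subscheme whose components have codimension at least two. Let $\pi\colon Y'\to Y$ be the blowup of $Z$, with exceptional divisor $E$. Suppose that $F$ is a twisted bundle on $Y$ and that
\[0\to K\to F|_Z\to G\to0\]
is an exact sequence of twisted bundles. Write $G_E$ for the pullback of $G$ to $E$. The {\bf elementary transform} of $F$ along $G$ is $F'=\ker(\pi^*F\to G_E)$.

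\begin{lemma}\label{lem:elm}
The sheaf $F'$ is a twisted bundle of the same class and rank as $F$, and there is a long exact sequence
\[\cdots\to\Ext^i(F',F')\to\Ext^i(F,F)\to\mathrm H^i(\bar Z,K^\vee\otimes G)\to\Ext^{i+1}(F',F')\to\cdots\]
in which the middle map is induced by restriction.
\end{lemma}

\begin{proof}
Locally on $\bar Y$, write $F=\tilde K\oplus\tilde G$ with $\tilde K|_Z=K$. Then $F'=\pi^*\tilde K\oplus\pi^*\tilde G(-E)$ is locally free. The off-diagonal blocks of $\sEnd(F')$ are
\[\pi^*(\tilde K^\vee\otimes\tilde G)(-E)\qquad\text{and}\qquad\pi^*(\tilde G^\vee\otimes\tilde K)(E).\]
We have $\mathrm R\pi_*\Oc=\Oc$ and $\mathrm R\pi_*\Oc(-E)=I_Z$. Because the codimension is at least two, we also have $\mathrm R\pi_*\Oc(E)=\Oc$. So $\sEnd(F')$ has no higher direct images, and its direct image, viewed inside the rational endomorphisms of $F$, is the kernel of the surjection $\sEnd(F)\to K^\vee\otimes G$. Now take cohomology.
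\end{proof}

\section{Exceptional bundles on blowups}\label{sec:upper}

This section is devoted to the following result, which is the main technical theorem of the paper.

\begin{theorem}\label{thm:construction}
Let $\beta,\gamma\in\Br(k)$ have coprime indices, with $\gamma\neq0$. Let $P=X_\beta\times\PP^s$ for some $s\geq0$, and suppose that $\dim P\geq\ind\gamma_\ell+1$ for every prime $\ell$. Then there is a smooth projective variety $Y$ with a birational morphism $Y\to P$ and an exceptional $(\beta+\gamma)$-twisted bundle.
\end{theorem}

Since $P$ carries a $\beta$-twisted line bundle, it is enough to construct an exceptional $\gamma$-twisted bundle. Note that $\dim P\geq3$ and that $\bar P$ is a product of projective spaces.

\subsection{The first center}

Put $\alpha=\beta+\gamma$, $n=\ind\alpha$, and $q_\ell=\ind\alpha_\ell$. For each prime $\ell\mid n$ choose a splitting field $L_\ell$ of $\alpha_\ell$ of degree $q_\ell$. These degrees are coprime, so
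\[L=\bigotimes_{\ell\mid n}L_\ell\qquad\text{and}\qquad L^{(\ell)}=\bigotimes_{\ell'\neq\ell}L_{\ell'}\subset L\]
are fields of degrees $n$ and $n/q_\ell$. They split $\alpha$ and $\alpha-\alpha_\ell$, respectively.

Choose a positive integer $m$ with
\[m\equiv0\pmod{\ind\gamma},\qquad m\equiv1\pmod{\ind\beta}.\]
For each $\ell\mid\ind\gamma$ choose a positive multiple $N_\ell$ of $n/q_\ell$ with $N_\ell\equiv1\pmod{q_\ell}$. Take these so large that $N=\sum N_\ell$ is at least $2m+1$. Then
\begin{equation}\label{eq:congruences}
N\equiv1\pmod{\ind\gamma},\qquad N\equiv0\pmod{\ind\beta},\qquad n\mid N_\ell q_\ell.
\end{equation}
Let $K_\ell$ be the \'etale algebra of degree $N_\ell$ which is a product of copies of $L^{(\ell)}$, and set
\[Z_0=\coprod_{\ell\mid\ind\gamma}X_{\gamma_\ell}\times\operatorname{Spec}K_\ell.\]
As $K_\ell$ splits $\gamma-\gamma_\ell$, there is a $(\gamma-\gamma_\ell)$-twisted line bundle on $\operatorname{Spec}K_\ell$. Tensoring with it makes $\Oc(1)$ a $\gamma$-twisted line bundle on $Z_0$. Geometrically,
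\[\bar Z_0=\PP(W_1)\sqcup\cdots\sqcup\PP(W_N),\qquad 2\leq\dim W_j\leq m,\]
where $W_j^\vee$ is the space of sections of this line bundle on the $j$th component.

\begin{lemma}\label{lem:center}
There is a birational morphism $Y_0\to P$ from a smooth projective variety and a smooth closed subscheme $Z\subset Y_0$ with a birational morphism $Z\to Z_0$, such that no component of $Z$ lies in the exceptional locus of $Y_0\to P$.
\end{lemma}

\begin{proof}
A connected component of $Z_0$ is a geometrically integral variety of dimension at most $\dim P-2$ over a field $K=L^{(\ell)}$, and $P_K$ is a product of projective spaces. By the primitive element theorem, the component has a rational map to $P_K$ which is birational onto its image. Compose this map with a general $K$-point of the product of projective linear groups acting transitively on $P_K$. The conjugates of these points are jointly general. So none of the $N$ resulting subvarieties of $\bar P$ contains another, and $Z_0$ is birational to its image $Z_0'\subset P$.

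On each irreducible component of $Z_0'$, the inverse map to the projective scheme $Z_0$ is resolved by blowing up a nonzero ideal sheaf. Principalize the preimages of these ideals in $\Oc_P$, and then take an embedded resolution of the strict transform of $Z_0'$~\cite{hironaka}. Neither operation changes $P$ near the generic points of $Z_0'$. Let $Z$ be the final strict transform.
\end{proof}

Let $\Lc$ be the pullback of $\Oc(1)$ to $Z$, and let $Z_j\to\PP(W_j)$ be the components of $\bar Z$. The higher direct images of the structure sheaf vanish for a birational morphism of smooth projective varieties. Hence
\begin{equation}\label{eq:acyclic}
\mathrm H^*(\bar Y_0,\Oc)=\kb,\qquad\mathrm H^*(Z_j,\Oc)=\kb,\qquad\mathrm H^*(Z_j,\Lc)=W_j^\vee,
\end{equation}
all in degree zero.

\subsection{A simple bundle}

Let $V$ be a $\gamma$-twisted vector space of dimension $m$. The space $\Hom(V,\mathrm H^0(\bar Z,\Lc))$ is untwisted, so it descends to $k$. Choose a general $k$-point $\varphi$ of it. Geometrically, $\varphi$ is dual to a collection of linear maps
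\[\iota_j\colon W_j\to V^\vee\qquad(1\leq j\leq N).\]
Having fixed a basis of each $W_j$, we may assume the following.
\begin{equation}\label{eq:gp}
\text{The images in $V^\vee$ of any $m$ of these basis vectors are independent.}
\end{equation}
Write $e_j$ for the first basis vector of $W_j$. Each $\iota_j$ is injective, so $\varphi\colon V\otimes\Oc_Z\to\Lc$ is surjective. Let $Y_1$ be the blowup of $Y_0$ along $Z$, and let $F_1$ be the elementary transform of $V\otimes\Oc_{Y_0}$ along $\Lc$.

A {\bf variation} is a collection $\dot\iota=(\dot\iota_j)$ of linear maps $W_j\to V^\vee$. It is {\bf trivial} if $\dot\iota_j=(g+b_j)\iota_j$ for some $g\in\End(V^\vee)$ and scalars $b_j$. Let $U$ be the space of variations modulo trivial ones.

\begin{proposition}\label{prop:simple}
We have $\End(F_1)=\kb$, $\Ext^1(F_1,F_1)\cong U$, and $\Ext^i(F_1,F_1)=0$ for $i\geq2$. Up to sign, the class of $\dot\iota$ is the Kodaira--Spencer class of the deformation of $F_1$ defined by $\iota+\varepsilon\dot\iota$. The dimension of $U$ is divisible by $n$.
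\end{proposition}

\begin{proof}
Let $K=\ker(V\otimes\Oc_Z\to\Lc)$. The sequence
\[0\to\Oc_Z\to V^\vee\otimes\Lc\to K^\vee\otimes\Lc\to0\]
and~\eqref{eq:acyclic} show that $K^\vee\otimes\Lc$ has no higher cohomology and has sections $\bigoplus_j\Hom(W_j,V^\vee)/\kb\iota_j$. By Lemma~\ref{lem:elm}, $\Ext^*(F_1,F_1)$ is the cohomology of
\[\End(V^\vee)\longrightarrow\bigoplus_j\Hom(W_j,V^\vee)/\kb\iota_j,\qquad g\mapsto(g\iota_j),\]
placed in degrees $0$ and $1$. The cokernel is $U$. An element of the kernel has the vectors $\iota_1e_1,\ldots,\iota_{m+1}e_{m+1}$ as eigenvectors, so it is a scalar by~\eqref{eq:gp}. Therefore
\[\dim U=m\sum_\ell N_\ell q_\ell-N-m^2+1.\]
By~\eqref{eq:congruences} and the choice of $m$, this vanishes modulo $\ind\gamma$ and modulo $\ind\beta$.

Finally, let $\dot\varphi$ be dual to $\dot\iota$. Choose local sections $g_a$ of $\End(V)\otimes\Oc$ with $\varphi g_a=\dot\varphi$ on $K$. The class of $\dot\iota$ is represented by the \v Cech cocycle $g_a-g_b$. On the other hand, $1-\varepsilon g_a$ identifies $F_1[\varepsilon]$ locally with the kernel of $\varphi+\varepsilon\dot\varphi$. So the same cocycle describes this deformation.
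\end{proof}

\subsection{A determinant which detects deformations}

We work over $\kb$ until further notice. Let $I=\{1,\ldots,N\}\times\{1,\ldots,m\}$, and write $j(a)$ for the first coordinate of $a\in I$. For vectors $w_a\in W_{j(a)}$ and scalars $t_a$, consider
\begin{equation}\label{eq:ev}
\mathrm{ev}\colon V\otimes\kb[t]_{<N}\longrightarrow\kb^I,\qquad v\otimes f\longmapsto\big(f(t_a)\langle v,\iota_{j(a)}w_a\rangle\big)_{a\in I}.
\end{equation}
Both sides have dimension $mN$. Let $\Theta(w,t)$ be the determinant. It is a polynomial which is linear in each $w_a$. Write $\dot\Theta$ for its derivative along a variation $\dot\iota$.

\begin{proposition}\label{prop:theta}
\begin{enumerate}
\item[{\rm(i)}] We have $\Theta=g(t)\Theta_0(w,t)$ with $g\neq0$ and $\Theta_0$ irreducible.
\item[{\rm(ii)}] If $\Theta_0$ divides $\dot\Theta$, then $\dot\iota$ is trivial.
\end{enumerate}
\end{proposition}

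We first treat the ordinary determinants to which $\Theta$ specializes. For an $m$-element subset $J\subset\{1,\ldots,N\}$, let $d_J$ be the multilinear form $\det(\iota_jw_j)_{j\in J}$ on $\prod_{j\in J}W_j$. It is nonzero by~\eqref{eq:gp}.

\begin{lemma}\label{lem:rigid}
If $\dot d_J$ is a scalar multiple of $d_J$ for every $J$, then $\dot\iota$ is trivial.
\end{lemma}

\begin{proof}
Trivial variations satisfy the hypothesis, so we may subtract them freely.

\smallskip\noindent{\bf Claim.} Suppose that $\dot\iota_ie_i=0$ for all $i$ in an $m$-element set $B$. Then there are an endomorphism $g$, diagonal in the basis $(\iota_ie_i)_{i\in B}$, and scalars $b_j$ such that $\dot\iota_j=(g+b_j)\iota_j$ for all $j\notin B$.

\smallskip
Let $x_i$, for $i\in B$, be the coordinates in this basis. Apply the hypothesis to $J=(B\setminus\{i\})\cup\{j\}$, inserting $e_h$ in the slot of each $h\in B\setminus\{i\}$. We find that $x_i\dot\iota_j=c_{ij}\,x_i\iota_j$ for a scalar $c_{ij}$. Next exchange two elements $i,i'$ of $B$ for two elements $j,j'$ outside $B$. Up to a nonzero scalar, $d_J$ becomes the bilinear form
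\[x_i\iota_j\otimes x_{i'}\iota_{j'}-x_{i'}\iota_j\otimes x_i\iota_{j'}.\]
By~\eqref{eq:gp}, the forms $x_i$ and $x_{i'}$ are independent on $W_j$ and on $W_{j'}$. So the two terms are linearly independent. Differentiation multiplies them by $c_{ij}+c_{i'j'}$ and $c_{i'j}+c_{ij'}$, and these numbers must therefore agree. It follows that $c_{ij}=g_i+b_j$ for suitable scalars $g_i$ and $b_j$, which proves the claim.

After subtracting a trivial variation, the claim applies to $B=\{1,\ldots,m\}$. After subtracting another, we have $\dot\iota_j=0$ for all $j>m$. Now apply the claim to $B=\{m+1,\ldots,2m\}$. The resulting diagonal endomorphism $g$ satisfies $(g+b_{2m+1})\iota_{2m+1}=0$. All coordinates of $\iota_{2m+1}e_{2m+1}$ are nonzero, so $g$ is a scalar. Thus every $\dot\iota_j$ is a multiple of $\iota_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Call an $m$-element subset of $I$ a {\bf block} if $j$ is injective on it. The sets $\{(b+i,i):1\leq i\leq m\}$, with $b$ and the first coordinate taken modulo $N$, partition $I$ into $N$ blocks. The permutations of $I$ which permute the fibers of $j$ act transitively on blocks. So every block belongs to a partition $I=I_1\sqcup\cdots\sqcup I_N$ into blocks.

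Given such a partition, choose distinct scalars $s_1,\ldots,s_N$ and put $t_a=s_b$ for $a\in I_b$. In the Lagrange basis of $\kb[t]_{<N}$, the matrix of~\eqref{eq:ev} is block diagonal. At this value of $t$ we get
\begin{equation}\label{eq:cluster}
\Theta=c\prod_{b=1}^Nd_{j(I_b)}\big((w_a)_{a\in I_b}\big),
\end{equation}
where $c\neq0$ does not depend on $\iota$ or $w$. In particular $\Theta\neq0$.

Each irreducible factor of $\Theta$ is homogeneous in each $w_a$, so each $w_a$ occurs in exactly one factor. If $w_a$ and $w_{a'}$ occurred in different factors, then every specialization of the other variables would give a bilinear form of rank at most one. Suppose that $j(a)\neq j(a')$. Put $a$ and $a'$ in a common block and set $w_{a''}=e_{j(a'')}$ for all other indices. By~\eqref{eq:gp}, the specialization~\eqref{eq:cluster} has rank two. So $w_a$ and $w_{a'}$ occur in the same factor. As $N\geq2$, all the $w_a$ occur in one factor. This proves (i).

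For (ii), comparing degrees in $w$ gives $\dot\Theta=g'(t)\Theta_0$ for a polynomial $g'$. The polynomial $g$ does not vanish at the value of $t$ used in~\eqref{eq:cluster}. So the sum of the rational functions $\dot d_{j(I_b)}/d_{j(I_b)}$ is constant. They involve disjoint sets of variables, so each of them is constant. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

We return to the field $k$. The variety $\prod_{a\in I}(\PP(W_{j(a)})\times\Aa^1)$ is the base change of
\[S=\prod_{\ell\mid\ind\gamma}\Res_{K_\ell/k}\big((X_{\gamma_\ell}\times\Aa^1)_{K_\ell}\big)^m.\]
The locus where~\eqref{eq:ev} is not bijective is Galois stable, because $\varphi$ is defined over $k$. By Proposition~\ref{prop:theta}(i), $\{\Theta_0=0\}$ is its only component which dominates the space of the $t_a$. So this component descends to a geometrically integral hypersurface $H\subset S$.

\begin{lemma}\label{lem:H}
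The variety $H_L$ is rational. There is a dense open subset $H^\circ\subset H$ whose geometric points have the following properties.
\begin{enumerate}
\item[{\rm(a)}] The $t_a$ are distinct, and the map~\eqref{eq:ev} has corank one.
\item[{\rm(b)}] The map $Z_{j(a)}\to\PP(W_{j(a)})$ is an isomorphism near $[w_a]$. The preimages $z_a$ of the $[w_a]$ are distinct and lie outside the exceptional locus of $Y_0\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $L$ splits every $X_{\gamma_\ell}$, and $L$ is a direct factor of $K_\ell\otimes L$. Hence $S_L$ is the product of one factor $\PP(W_{j(a)})$, which is a projective space over $L$, with an $L$-rational variety $S'$. The generic fiber of $H_L\to S'$ is a hyperplane in a projective space of positive dimension. So $H_L$ is rational.

For the same reason, $\bar H$ dominates the product obtained by omitting any one factor $\PP(W_{j(a)})$. This gives (b) and the distinctness of the $t_a$ on a dense open set. Finally, $\Theta$ vanishes to order one along $\bar H$, so the generic corank there is one. All these conditions are Galois stable.
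\end{proof}

\subsection{Jumping curves}

Let $x=([w_a],t_a)_{a\in I}$ be a geometric point of $H^\circ$. A {\bf jumping curve of type $x$} is a closed immersion $h\colon\PP^1\to\bar Y_0$ such that $h(t_a)=z_a$ for all $a$ and such that the scheme $h^{-1}(\bar Z)$ is the reduced divisor $\sum t_a$. It lifts to a closed immersion into $\bar Y_1$, whose image we denote by $C$.

\begin{lemma}\label{lem:jump}
For a jumping curve of type $x$,
\[F_1|_C\otimes\Oc(N-1)\cong\Oc\oplus\Oc(-1)^{m-2}\oplus\Oc(-2).\]
Let $G$ be the last Harder--Narasimhan quotient of $F_1|_C$, and let $K$ be the kernel of $F_1|_C\to G$. Then $\mathrm H^0(C,K^\vee\otimes G)=0$, and $\mathrm H^1(C,K^\vee\otimes G)$ is one-dimensional. The restriction map
\[\lambda_C\colon U\longrightarrow\mathrm H^1(C,K^\vee\otimes G)\]
kills the class of $\dot\iota$ if and only if $\dot\Theta(x)=0$.
\end{lemma}

\begin{proof}
The curve $C$ meets the exceptional divisor in the reduced divisor $\sum t_a$. So $F_1|_C$ is the kernel of $V\otimes\Oc_C\to\bigoplus_a\Lc|_{z_a}$. The cohomology of $M=F_1|_C\otimes\Oc(N-1)$ is therefore given by the kernel and cokernel of~\eqref{eq:ev}. Both are one-dimensional, which forces the stated splitting. Hence $K^\vee\otimes G\cong\Oc(-2)\oplus\Oc(-1)^{m-2}$.

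The group $\Ext^1(M,M)=\Ext^1(\Oc,\Oc(-2))$ maps isomorphically both to $\mathrm H^1(C,K^\vee\otimes G)$ and, by cup product, to $\Hom(\mathrm H^0(M),\mathrm H^1(M))$. By Proposition~\ref{prop:simple}, $\lambda_C$ kills $\dot\iota$ exactly when the section of $M$ lifts to the deformation defined by $\iota+\varepsilon\dot\iota$. This means that the derivative of $\mathrm{ev}$ carries $\ker(\mathrm{ev})$ into the image of $\mathrm{ev}$. For a square matrix of corank one, that is equivalent to the vanishing of the derivative of the determinant.
\end{proof}

Jumping curves exist in abundance, by a standard general position argument (compare~\cite[II.3]{kollar}). Fix $r\geq mN+1$. Let $\Mor_r(\PP^1,P)$ be the variety of morphisms which geometrically have degree $r$ in each factor of positive dimension. Using Lemma~\ref{lem:H}(b), regard the $z_a$ as points of $\bar P$. The conditions $h(t_a)=z_a$ are Galois stable, so they define a $k$-variety
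\[R\subset H^\circ\times\Mor_r(\PP^1,P).\]

\begin{lemma}\label{lem:curves}
The variety $R$ is geometrically integral, it maps onto $H^\circ$, and $R_L$ is rational. Let $x$ be a geometric point of $H^\circ$, and let $\Sigma\subset\bar P$ be closed of codimension at least two. A general $h$ in the fiber $R_x$ satisfies $h^{-1}(\Sigma)\subset\{t_a\}_{a\in I}$ and lifts to a jumping curve of type $x$.
\end{lemma}

\begin{proof}
A morphism to a projective space is a tuple of binary forms without a common zero, taken up to a scalar. The conditions $h(t_a)=z_a$ are linear in these forms. By interpolation they are independent and have solutions without a common zero. So $\bar R$ is an open subset of a fiber product of projective bundles over $\bar H^\circ$, and it meets every fiber. Over $L$ the variety $P$ is a product of projective spaces. The generic fiber of $R_L\to H^\circ_L$ is then open in a product of linear subspaces defined over $L(H)$. Thus $R_L$ is rational by Lemma~\ref{lem:H}.

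Let $D\subset\PP^1$ be a subscheme of length at most $mN+2$. The bundle $h^*T_P$ is a quotient of a sum of copies of $\Oc(r)$, so $\mathrm H^1(h^*T_P(-D))=0$. Hence the restriction map $\Mor_r(\PP^1,\bar P)\to\Mor(D,\bar P)$ is smooth. This gives the following codimensions inside $R_x$.
\begin{enumerate}
\item[(1)] For $t\notin\{t_a\}$, the condition $h(t)\in\Sigma$ has codimension at least $2$.
\item[(2)] For $t\neq t'$, the condition $h(t)=h(t')$ has codimension at least $\dim P\geq3$. So does the condition $dh(t)=0$.
\item[(3)] The condition that $h$ be tangent to $\bar Z$ at $t_a$ has positive codimension.
\end{enumerate}
Let $t$ and $t'$ vary. A general $h$ is then a closed immersion which meets $\Sigma$ at most at the $t_a$ and is not tangent to $\bar Z$ there. We may enlarge $\Sigma$ to contain the images of $\bar Z$ and of the exceptional locus of $Y_0\to P$, since both have codimension at least two. Then $h$ avoids the latter image altogether, and its lift is a jumping curve.
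\end{proof}

\subsection{Descending the curves}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $u=\dim U$. We claim that a general point $(x_i,h_i)_{1\leq i\leq u}$ of $\bar R^u$ defines jumping curves $C_1,\ldots,C_u$ which are pairwise disjoint and for which
\begin{equation}\label{eq:iso}
(\lambda_{C_i})\colon U\longrightarrow\bigoplus_{i=1}^u\mathrm H^1(C_i,K^\vee\otimes G)
\end{equation}
is bijective.

The curves are jumping curves by Lemma~\ref{lem:curves}. A given jumping curve meets $\bar Z$ in finitely many points, so it contains none of the points $z_a$ attached to a general $x$. Apply Lemma~\ref{lem:curves} with $\Sigma$ the image of the given curve. We see that a general second curve is disjoint from it.

Choose variations lifting a basis of $U$, and let $\dot\Theta_1,\ldots,\dot\Theta_u$ be the corresponding derivatives. By Proposition~\ref{prop:theta}(ii), they restrict to linearly independent sections of a line bundle on the integral variety $\bar H$. So the matrix $(\dot\Theta_j(x_i))$ is invertible for general $x_1,\ldots,x_u$. By Lemma~\ref{lem:jump}, the map~\eqref{eq:iso} is then injective, and hence bijective. This proves the claim.

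By Proposition~\ref{prop:simple}, $u$ is divisible by $n=[L:k]$. The variety $(\Res_{L/k}R_L)^{u/n}$ is $k$-rational, and its base change to $\kb$ is $\bar R^u$. So it has a $k$-point satisfying the claim. The union of the corresponding $u$ curves is Galois stable and descends to a smooth closed subscheme $C\subset Y_1$ of codimension at least two. Harder--Narasimhan filtrations are unique, so the descent datum of $F_1$ preserves the subbundles $K$. The quotients $G$ therefore form a $\gamma$-twisted line bundle on $C$.

Let $Y$ be the blowup of $Y_1$ along $C$, and let $F$ be the elementary transform of $F_1$ along $G$. The sheaf $K^\vee\otimes G$ has cohomology only in degree one, and~\eqref{eq:iso} is bijective. Lemma~\ref{lem:elm} and Proposition~\ref{prop:simple} now show that $F$ is exceptional. Tensoring $F$ with the $\beta$-twisted line bundle pulled back from $X_\beta$ completes the proof.
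\end{proof}

\begin{definition}
Set $\mu(1)=0$, and set $\mu(n)=n-1$ if $n$ is a prime power. Otherwise set $\mu(n)=\max(q_1-1,q_2+1)$, where $q_1>q_2$ are the two largest primary factors of $n$.
\end{definition}

\begin{corollary}\label{cor:upper}
Every $\alpha\in\Br(k)$ is the class of an exceptional twisted bundle on a smooth projective variety of dimension $\mu(\ind\alpha)$. Moreover, Theorem~\ref{thm:B} holds.
\end{corollary}

\begin{proof}
If $\alpha$ is zero or primary, use the twisted line bundle on $X_\alpha$. Otherwise let $\beta$ be the primary part of index $q_1$ and let $\gamma=\alpha-\beta$. Apply Theorem~\ref{thm:construction} with $s=0$ if $q_2<q_1-1$, and with $s=1$ if $q_2=q_1-1$. Theorem~\ref{thm:B} follows from Lemma~\ref{lem:embed}. The choice between $\SB(A_1)$ and $\SB(A_1^{\mathrm{op}})$ is immaterial, since we can replace $\alpha$ by $-\alpha$ and dualize the bundle.
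\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we fix a prime $p$ and show that a representation in low dimension forces a Severi--Brauer variety to contain a small subvariety whose class is not divisible by $p$.

\subsection{Subvarieties modulo $p$}

Let $X$ be a Severi--Brauer variety of dimension $n-1$, where $n>1$ is a power of $p$. Put $\eta=[\Oc(-1)]$, so that
\[\mathrm K_0(\bar X)/p=\FF_p[\eta]/(1-\eta)^n.\]

\begin{definition}
Let $\delta(X)$ be the least dimension of a closed subvariety $Z\subset X$ such that $[\Oc_{\bar Z}]$ is nonzero in $\mathrm K_0(\bar X)/p$.
\end{definition}

\begin{lemma}\label{lem:delta}
If $X$ has period $e$, then $\delta(X)\geq e-1$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the class of $X$. By Quillen~\cite[\S8, Theorem~4.1]{quillen}, the image of $\mathrm K_0(X)$ in $\mathrm K_0(\bar X)$ is spanned by the classes $\ind(j\alpha)\eta^j$ with $0\leq j<n$. Modulo $p$ it consists of polynomials in $1-\eta^e=(1-\eta)^e$. A nonzero element of this kind vanishes to order at most $n-e$ at $\eta=1$. The class of a subvariety of dimension $i$ vanishes to order at least $n-1-i$. So $i\geq e-1$ if the class is nonzero.
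\end{proof}

\subsection{From components to subvarieties}

\begin{proposition}\label{prop:lower}
Let $A$ be a central division algebra of class $\alpha$, with $\alpha_p\neq0$. Let $X'$ be a smooth projective variety with an object $T\in\Db(X')$ such that $\End(T)\cong A$ and $\Ext^i(T,T)=0$ for $i\neq0$. Then $\rdim X'\geq\delta(X_{\alpha_p})$.
\end{proposition}

\begin{proof}
Put $X=X_{\alpha_p}$ and $n=\ind\alpha_p$, and let $A_p\subset A$ be the $p$-primary factor. Suppose that $\Db(X')=\langle\mathcal T_1,\ldots,\mathcal T_s\rangle$, where each component embeds in a smooth projective variety of dimension at most $d$.

Let $y_i\in\mathcal T_i$ be the components of $T$. Let $x_i\in\mathcal T_i$ be the image of $T$ under the left adjoint of the inclusion. By functoriality, $A_p$ acts $k$-linearly on all these objects. We have
\[\dim_kA=\chi(T,T)=\sum_i\chi(T,y_i)=\sum_i\chi(x_i,y_i).\]
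So some $\chi(x_i,y_i)$ is not divisible by $pn^2$. Embed that component in $\Db(Y)$ with $\dim Y\leq d$. The cohomology sheaves of the images of $x_i$ and $y_i$ are coherent $\Oc_Y\otimes A_p$-modules. Since $Y$ is smooth and projective, they have finite resolutions by $\Oc_Y\otimes A_p$-modules which are locally free over $\Oc_Y$. By additivity, two such locally free modules have Euler pairing not divisible by $pn^2$. Passing to the corresponding twisted sheaves divides the pairing by $n^2$. We obtain $\alpha_p$-twisted bundles $F$ and $G$ on $Y$ with
\[\chi(F,G)\not\equiv0\pmod p.\]

The bundles $E=G\boxtimes\Oc(-1)$ and $F^\vee\boxtimes\Oc(1)$ on $Y\times X$ are untwisted. Let $\psi^j$ be the Adams operations, with $\psi^0$ the rank, and put
\[\omega=\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}\psi^j[E]\in\mathrm K_0(Y\times X).\]
In terms of the line bundle roots $\xi_a$ of $E$, we have $\omega=\sum_a(1-\xi_a)^{n-1}$. This is a homogeneous symmetric polynomial of degree $n-1$ in the $\xi_a-1$. So $\omega$ lies in step $n-1$ of the $\gamma$-filtration. That step is contained in the subgroup generated by sheaves supported in codimension at least $n-1$~\cite[Theorem~V.3.9]{fl}. Such supports have dimension at most $d$.

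Multiply $\omega$ by $[F^\vee\boxtimes\Oc(1)]$ and push forward to $X$. The result is an integral combination of classes of subvarieties of dimension at most $d$. Its image in $\mathrm K_0(\bar X)$ is
\[\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}\chi(F,\psi^jG)\,\eta^{j-1}.\]
The classes $\eta^{-1},1,\ldots,\eta^{n-2}$ form a basis of $\mathrm K_0(\bar X)$. The coefficient of $1$ is $-(n-1)\chi(F,G)$, which is prime to $p$. So one of the subvarieties has nonzero class modulo $p$, and $\delta(X)\leq d$.
\end{proof}

\begin{remark}
The argument uses only cohomology sheaves and Euler characteristics. The embeddings of the components need not be of Fourier--Mukai type, and the varieties which receive them need not be geometrically connected.
\end{remark}

\section{Computations and examples}\label{sec:ex}

We now combine the two bounds.

\subsection{Period equal to index}

\begin{theorem}\label{thm:formula}
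Let $X$ be a generalized Severi--Brauer variety of positive dimension, associated with an algebra of period $e>1$ and index $n$. Let $q$ be the largest primary factor of $e$. Then
\[q-1\leq\rdim X\leq\mu(n).\]
If $e=n$, then $\rdim X=q-1$ unless $q-1$ is a primary factor of $n$, in which case $\rdim X\in\{q-1,q\}$.
\end{theorem}

\begin{proof}
Let $\alpha$ be the class of the algebra. If $n'\mid n$, then the largest and second largest primary factors of $n'$ are at most those of $n$, so $\mu(n')\leq\mu(n)$. The index of each $j\alpha$ divides $n$. The upper bound thus follows from~\eqref{eq:sod}, Corollary~\ref{cor:upper}, and Lemma~\ref{lem:embed}.

By~\eqref{eq:sod}, Proposition~\ref{prop:lower} applies to $X$ and the division algebra of class $\pm\alpha$. Take $p$ to be the prime dividing $q$. Lemma~\ref{lem:delta} then gives the lower bound. Finally, if $e=n$, then $\mu(n)=q$ when $q-1$ is a primary factor of $n$, and $\mu(n)=q-1$ otherwise.
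\end{proof}

\subsection{Primary algebras}

\begin{theorem}\label{thm:primary}
Let $e$ and $n$ be powers of $p$ with $1<e\leq n$. Every Severi--Brauer variety of period $e$ and index $n$ has representability dimension between $e-1$ and $n-n/e$. Over some field of characteristic zero there is one whose representability dimension is $n-n/e$.
\end{theorem}

\begin{proof}
The lower bound is part of Theorem~\ref{thm:formula}. Let $\alpha$ have period $e$ and index $n$. The line bundle $\Oc(e)$ descends to $X_\alpha$. Let $Y\subset X_\alpha$ be a smooth complete intersection of $n/e-1$ of its sections, so that $\dim Y=n-n/e$. The bundles $\Oc(-ie)$ are acyclic for $0<i<n/e$, so the Koszul complex gives $\mathrm H^*(\bar Y,\Oc)=\kb$. Hence $\Oc_Y(j)$ is an exceptional $j\alpha$-twisted bundle for every $j$. This proves the upper bound.

For sharpness we may assume that $e<n$. Choose $\alpha_0\in\Br(\mathbb Q)$ of period and index $n$. Put $X_0=X_{\alpha_0}$ and $B=X_{e\alpha_0}$. Let $k$ be the function field of $B$, and let $X=(X_0)_k$. By Amitsur's theorem~\cite[Theorem~5.4.1]{gs}, the kernel of $\Br(\mathbb Q)\to\Br(k)$ is generated by $e\alpha_0$. So $X$ has period $e$.

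The line bundle $\Nc=\Oc(-e)\boxtimes\Oc(1)$ is untwisted, so it exhibits $X_0\times B$ as a projective bundle over $X_0$. We use the projective bundle formula for Chow groups and their surjection onto the graded pieces of $\mathrm K_0$~\cite[Theorem~3.3 and Example~15.1.5]{fulton}. By descending induction on $c$, the class of a subvariety of codimension $c$ in $X_0\times B$ is an integral combination of classes
\[[\Oc_{Z\times B}]\,(1-[\Nc^{-1}])^j,\qquad\operatorname{codim}_{X_0}Z+j\geq c.\]
Restrict to the geometric generic fiber over $B$ and reduce modulo $p$. By Lemma~\ref{lem:delta} applied to $X_0$, the terms with $Z\neq X_0$ vanish. The others are multiples of $(1-\eta^e)^c=(1-\eta)^{ec}$. Every subvariety of $X$ is the generic fiber of its closure in $X_0\times B$. So a subvariety of $X$ with nonzero class modulo $p$ has codimension less than $n/e$. In other words, $\delta(X)\geq n-n/e$.

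If the index of $X$ were less than $n$, then $X$ would contain a twisted linear subvariety of dimension at most $n/p-1<n-n/e$. Its class is nonzero modulo $p$, which is impossible. So $X$ has index $n$, and Proposition~\ref{prop:lower} gives $\rdim X\geq n-n/e$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\beta$ have index $5$ and let $\gamma$ have index $2$. In Section~\ref{sec:upper} we can take $m=6$ and $N=15$. Then $Z_0$ consists of three conics over a quintic field. General translates of plane conics in $\PP^4$ are disjoint, so we can take $Y_0=X_\beta$. We find that
\[\dim U=6\cdot30-15-36+1=130.\]
The second center therefore consists of $13$ rational curves, each defined over a field of degree $10$. Geometrically, $Y$ is the blowup of $\PP^4$ in $15$ conics and then in $130$ rational curves. It carries an exceptional twisted bundle of rank $6$ whose class has index $10$.
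\end{example}

\begin{example}
The following table compares the bounds when the period and the index both equal $n$.
\[
\begin{array}{c|cccccccc}
n&6&10&12&15&30&105&210&2310\\\hline
n-1&5&9&11&14&29&104&209&2309\\
\sum(q_i-1)&3&5&5&6&7&12&13&23\\
\rdim X&2\text{ or }3&4&3\text{ or }4&4&4&6&6&10
\end{array}
\]
\end{example}

\begin{example}
Take $\beta=0$ in Theorem~\ref{thm:construction}. Let $A$ be a nonsplit central simple algebra, and let $q$ be the largest primary factor of its index. Then $\Db(A)$ is an admissible subcategory of the derived category of a $k$-rational variety of dimension $q+1$.
\end{example}

\begin{remark}
The varieties of Theorem~\ref{thm:B} do not split $A$. Indeed, their function fields split only the subgroup of $\Br(k)$ generated by $[A_1]$. So the construction gives no bound on canonical dimension. The unresolved case of Theorem~\ref{thm:A} arises because Lemma~\ref{lem:elm} needs centers of codimension at least two, while $\dim\SB(A_2)=\dim\SB(A_1)-1$ when $q_2=q_1-1$.
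\end{remark}

\end{document}
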